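# A short proof of the Aistleitner–Pańkowski theorems on large values of L-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Aistleitner and Pańkowski on large values of $L$-functions in the Selberg class. The new ingredient is a resonator on which multiplication by $L$ acts diagonally, with eigenvalues $n^\delta$. The resonance quotient is then exactly an average of $n^\delta$, and bounding it below requires only one sum over primes. The proofs also give larger constants and, on the critical line, remove the assumption of a polynomial Euler product.

## 1. Introduction

Let $L(s)=\sum a(n)n^{-s}$ belong to the Selberg class $\mathcal S$. We use only the following standard facts.

* The function $a$ is multiplicative, and $a(n)\ll_\varepsilon n^\varepsilon$ for every $\varepsilon>0$.
* For $\operatorname{Re}s>1$ we have $\log L(s)=\sum b(n)n^{-s}$, with absolute convergence. Here $b$ is supported on prime powers and $b(p)=a(p)$.
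* $L$ is holomorphic for $s\ne1$ and grows at most polynomially in every vertical strip [St, Theorem 6.8].
* If $L$ has a polynomial Euler product $\prod_p\prod_{j\le m}(1-\alpha_j(p)p^{-s})^{-1}$, then $|a(p)|\le m$ [St, Lemma 2.2].

Throughout, $\sigma\in[\frac12,1)$ is fixed, $p$ denotes a prime, and $T\to\infty$.

**Theorem 1.** *Let $L\in\mathcal S$ satisfy*
$$\sum_{p\le x}|a(p)|^2\sim\frac{\kappa x}{\log x}\qquad(\kappa>0),\tag{1}$$
*and put $M=\max_{T\le t\le 2T}|L(\sigma+it)|$.*

*(a) If $\sigma=\frac12$, then*
$$\log M\ge(\sqrt\kappa+o(1))\sqrt{\frac{\log T}{\log\log T}}.$$

*(b) If $\frac12<\sigma<1$ and $|a(p)|\le m$ for all $p$, then*
$$\log M\ge(C+o(1))\frac{(\log T)^{1-\sigma}}{\log\log T},$$
*where*
$$C=\kappa^\sigma m^{1-2\sigma}J^\sigma,\qquad J=\int_0^\infty\frac{du}{1+u^{2\sigma}}=\frac{\pi}{2\sigma\sin(\pi/(2\sigma))}.$$

**Theorem 2.** *Let $L\in\mathcal S$ satisfy $\sum_{p\le x}|a(p)|\sim\kappa x/\log x$ with $\kappa>0$. Suppose that $L$ has $O(T^{1-\eta})$ zeros with real part greater than $\sigma$ and imaginary part in $(0,T]$, where $0<\eta\le1$. Then for each real $\theta$ there is $t\in[T,2T]$ with*
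$$\operatorname{Re}\,e^{-i\theta}\log L(\sigma+it)\ge\left(\frac{\kappa\,\eta^{1-\sigma}}{2(1-\sigma)}+o(1)\right)\frac{(\log T)^{1-\sigma}}{\log\log T}.$$

As usual, $\log L$ is defined by horizontal continuation from the right.

### Previous results

Aistleitner and Pańkowski [AP, Theorem 1.2] proved Theorem 1 for $L$ with a polynomial Euler product. They have the same constant in (a), and in (b) they have
$$\kappa^\sigma m^{1-2\sigma}\frac{(3-2\sigma)^{3/2-\sigma}}{2(2\sigma-1)^{1/2}}.$$
This is smaller than $C$. Indeed, $J\ge\int_0^\infty(1+u)^{-2\sigma}du=(2\sigma-1)^{-1}$, so
$$\frac{(3-2\sigma)^{3/2-\sigma}}{2(2\sigma-1)^{1/2}}<(2\sigma-1)^{-1/2}<(2\sigma-1)^{-\sigma}\le J^\sigma .$$

They proved Theorem 2 [AP, Theorem 1.3] with the constant $\frac14(1-e^{-1})\kappa\,(\eta/(4\sqrt e))^{1-\sigma}$, which is less than a quarter of ours. The condition $\eta\le1$ is implicit there, since their proof divides $[T,2T]$ into intervals of length $T^\mu$ with $\mu$ just below $\eta$. Thus Theorems 1 and 2 contain both main theorems of [AP].

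To my knowledge, these were the best bounds in this generality. See [MPV, Sr] for joint versions. For $\zeta$, larger values are known on longer intervals [M, BS], by methods that use positivity of the coefficients. We do not improve the orders of magnitude in [AP].

The proof of the first theorem in [AP] follows Soundararajan's resonance method [So]; see also Voronin [V] and Hilberdink [H]. It has four steps:

1. Approximate $L$ by a Dirichlet polynomial and bound the off-diagonal terms.
2. Choose two different resonators for $\sigma=\frac12$ and $\sigma>\frac12$, on ranges of primes tuned to the rate of convergence in (1).
3. Complete the truncated sums to Euler products by Rankin's trick.
4. Estimate and optimize the quotient of these products.

For $a(n)=1$ and $\sigma$ near $\frac12$, Dong and Zhao [DZ, Lemma 5.1] replace Rankin's trick by Markov's inequality, but still use a tuned range of primes and the Euler products. The proof of the second theorem in [AP] relies on a convolution formula for $\log L$ and on Chen's quantitative form of Kronecker's theorem.

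### What is new

For every $\sigma$ we use the same resonator. It is multiplicative, supported on squarefree integers, and given at *all* primes by
$$r(p)=\frac{a(p)}{p^\sigma(p^\delta-1)}.\tag{2}$$
The motivation is that the formal product $\mathcal R(s)=\prod_{j\ge1}L(s+j\delta)$ satisfies $L(s)\mathcal R(s)=\mathcal R(s-\delta)$. So multiplying $\mathcal R$ by $L$ multiplies its $n$th coefficient by $n^\delta$.

This identity replaces steps 2–4. No sum is completed, no Euler product is estimated, and the only arithmetic input is a lower bound for one sum over primes. One contour shift replaces step 1. The same shift applies to $\log L$ and gives Theorem 2 without Diophantine approximation.

Several ingredients are borrowed. The lemma in §2 is a local form of the resonance inequality of [So]. Its proof uses a power of the Fejér kernel (compare [M]) and a contour shift in the style of [BR]. An inequality related to our identity (5) appears in Soundararajan's proof of the *upper* bound in [So, Theorem 2.1]. The use of $\log n=\sum_{p\mid n}\log p$ is Chebyshev's classical device. The resonator in §4 is a Riesz product, of the Voronin–Hilberdink type. Resonance has been applied to $\log\zeta$ in [J], and on zero-free intervals in [Sr].

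## 2. The resonance inequality

**Lemma.** *Fix $A>0$, $0<\varepsilon<1$, and a Dirichlet series $F(s)=\sum f(k)k^{-s}$ that converges absolutely for $\operatorname{Re}s>1$. Let $I=[\tau-H,\tau+H]$ and $N=H^{1-\varepsilon}$. Suppose that $F$ continues holomorphically to $\{\operatorname{Re}s\ge\sigma,\ \operatorname{Im}s\in I\}$, except possibly for finitely many logarithmic singularities on $\operatorname{Re}s=\sigma$, and that*
$$\int_\sigma^2|F(x+i(\tau\pm H))|\,dx\le H^A.\tag{3}$$
*For complex numbers $r(n)$, $n\le N$, not all zero, put*
$$W=\sum_{n\le N}|r(n)|^2,\qquad Q=\frac1W\sum_{n\le N}\overline{r(n)}\sum_{k\mid n}\frac{f(k)}{k^\sigma}\,r(n/k).$$
*Then, as $H\to\infty$, uniformly in $r$ and $\tau$,*
$$\sup_{t\in I}\operatorname{Re}F(\sigma+it)\ge(1+o(1))\operatorname{Re}Q+o(1).$$

*Proof.* Fix an integer $q\ge(A+5)/(2\varepsilon)$ and let
$$w(z)=\frac{c_q}{N}\Big(\frac{\sin u}{u}\Big)^{2q},\qquad u=\frac{z-\tau}{4qN},$$
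where $c_q$ is chosen so that $\int_{\mathbb R}w=1$. The function $w$ is entire and nonnegative on $\mathbb R$, and $w(z)\ll(N/|z-\tau|)^{2q}$ for $|\operatorname{Im}z|\le2$. Since $\frac{\sin u}{u}=\frac12\int_{-1}^1e^{iuv}dv$, its Fourier transform $\int_{\mathbb R}w(t)e^{i\xi t}dt$ vanishes for $|\xi|\ge1/(2N)$.

For positive integers $j,n\le N$ consider
$$\int_I F(\sigma+iz)\,(n/j)^{iz}\,w(z)\,dz.\tag{4}$$
Move the segment to $\operatorname{Im}z=\sigma-2$, where $F$ is given by its Dirichlet series, and then extend it to the whole line. Logarithmic singularities do not affect Cauchy's theorem, because integrals over small arcs around them tend to zero. Since $|(n/j)^{iz}|\le N^2$, the two short sides and the two tails contribute
$$\ll H^{A+1}N^2(N/H)^{2q}\le H^{-2}.$$
Now integrate term by term and move each integral back to $\mathbb R$. This shows that (4) equals
$$\sum_{k\ge1}\frac{f(k)}{k^\sigma}\int_{\mathbb R}\Big(\frac n{jk}\Big)^{it}w(t)\,dt+O(H^{-2}).$$
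The last integral is $1$ if $jk=n$. Otherwise it is $0$, because $|\log(n/(jk))|\ge\log(1+1/n)\ge1/(2N)$.

Put $R(t)=\sum_{n\le N}r(n)n^{-it}$. Multiply (4) by $r(j)\overline{r(n)}$ and sum over $j,n\le N$. Since $(\sum|r(n)|)^2\le NW$, we obtain
$$\int_IF(\sigma+it)\,|R(t)|^2w(t)\,dt=W\big(Q+O(1/H)\big).$$
The case $F=1$ gives $\int_I|R|^2w=W(1+O(1/H))$. Take real parts and divide. ∎

## 3. Proof of Theorem 1

Apply the lemma with $F=L$, $I=[T,2T]$ and $N=(T/2)^{1-\varepsilon}$. Condition (3) holds by polynomial growth. Let $\delta>0$, let $r$ be the multiplicative function supported on squarefree integers and given by (2), and put $h(n)=|r(n)|^2$.

**Step 1: $Q$ is an average of $n^\delta$.** By (2), $r(p)+a(p)p^{-\sigma}=p^\delta r(p)$. Hence, for squarefree $n$,
$$\sum_{k\mid n}\frac{a(k)}{k^\sigma}\,r(n/k)=\prod_{p\mid n}\Big(r(p)+\frac{a(p)}{p^\sigma}\Big)=n^\delta r(n).\tag{5}$$
Only squarefree $n$ contribute to $Q$, so
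$$Q=\frac1W\sum_{n\le N}h(n)\,n^\delta,\qquad W=\sum_{n\le N}h(n).$$

**Step 2: the weight of small $n$.** Let $y>1$ and $W_0=\sum_{n\le N/y}h(n)$. For any $p\le y$, each squarefree $n\le N/y$ has the form $j$ or $pj$ with $j\le N/p$ and $p\nmid j$. Therefore
$$\sum_{\substack{n\le N\\ p\mid n}}h(n)=h(p)\sum_{\substack{j\le N/p\\ p\nmid j}}h(j)\ \ge\ \frac{h(p)}{1+h(p)}\,W_0 .$$
Multiply by $\log p$ and sum over $p\le y$. Since $\sum_{p\mid n}\log p\le\log N$ for $n\le N$, we get $W\log N\ge SW_0$, where
$$S=\sum_{p\le y}\frac{h(p)\log p}{1+h(p)}=\sum_{p\le y}\frac{|a(p)|^2\log p}{|a(p)|^2+p^{2\sigma}(p^\delta-1)^2}.$$
Keeping only the terms $n>N/y$ in Step 1, we conclude that, if $S>0$,
$$Q\ge\Big(1-\frac{\log N}{S}\Big)\Big(\frac Ny\Big)^{\delta}.\tag{6}$$

**Step 3: the choice of $\delta$.** Write $X=\log N$ and $\ell=\log X$, and take $y=\exp(\ell^2)=N^{o(1)}$. By (6) and the lemma,
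$$\text{if }\ \liminf S/X>1\ \text{ and }\ \delta X\to\infty,\ \text{ then }\ \log M\ge(1+o(1))\,\delta X.\tag{7}$$
In both cases below $\delta\log y\to0$, so $p^\delta-1\sim\delta\log p$ uniformly for $p\le y$. By partial summation, (1) gives
$$\sum_{p>x}\frac{|a(p)|^2}{p\log p}\sim\frac{\kappa}{\log x},\qquad\sum_{p\le x}|a(p)|^2\log p\sim\kappa x.\tag{8}$$

*(a) The case $\sigma=\frac12$.* Fix $0<c<\sqrt\kappa$ and $1<\alpha<\kappa/c^2$, and take $\delta=c/\sqrt{X\ell}$. For $p>X^\alpha$ we have
$$p(p^\delta-1)^2\ge p\,\delta^2\ell^2\ge c^2p^{1-1/\alpha}.$$
Since $|a(p)|^2=o(p^{1-1/\alpha})$, the term $|a(p)|^2$ in the denominator of $S$ is negligible for these primes. By (8),
$$S\ge\frac{1+o(1)}{\delta^2}\sum_{X^\alpha<p\le y}\frac{|a(p)|^2}{p\log p}=\Big(\frac{\kappa}{\alpha c^2}+o(1)\Big)X .$$
As $\kappa/(\alpha c^2)>1$, (7) gives $\log M\ge(c+o(1))\sqrt{X/\ell}$.

*(b) The case $\sigma>\frac12$.* Fix $0<c<C$ and take $\delta=cX^{-\sigma}/\ell$. For fixed $U>0$ and $p\le UX$ we have $p^\delta-1\le(c+o(1))X^{-\sigma}$. By (8) and partial summation,
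$$S\ge(1+o(1))\sum_{p\le UX}\frac{|a(p)|^2\log p}{m^2+c^2(p/X)^{2\sigma}}=(1+o(1))\,X\int_0^U\frac{\kappa\,du}{m^2+c^2u^{2\sigma}} .$$
As $U\to\infty$, the integral tends to
$$\kappa m^{-2}(m/c)^{1/\sigma}J=(C/c)^{1/\sigma}>1.$$
So (7) gives $\log M\ge(c+o(1))X^{1-\sigma}/\ell$.

Finally, $X\sim(1-\varepsilon)\log T$ and $\ell\sim\log\log T$. Let $\varepsilon\to0$, and let $c\to\sqrt\kappa$ in (a) and $c\to C$ in (b). ∎

## 4. Proof of Theorem 2

The ordinates of the zeros with real part greater than $\sigma$ cut $[T,2T]$ into $O(T^{1-\eta})$ pieces. Hence some closed interval $I\subset[T,2T]$ of length $2H\asymp T^\eta$ contains none of these ordinates. The function $F=e^{-i\theta}\log L$ then has the continuation required in the lemma.

Condition (3) follows from a classical estimate. Let $t$ be an endpoint of $I$. On the disc $|s-2-it|\le8$ we have $|L(s)/L(2+it)|\le T^{O(1)}$. Jensen's formula and Landau's lemma [T, §3.9, Lemma α] therefore show that $L$ has $O(\log T)$ zeros $\rho$ with $|\rho-2-it|\le4$, and that, summing over these zeros,
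$$\frac{L'}{L}(s)=\sum_\rho\frac1{s-\rho}+O(\log T)\qquad(|s-2-it|\le2).$$
Integrating from $2+it$ gives
$$|\log L(x+it)|\ll\log T+\sum_\rho\big|\log|x+it-\rho|\big|\qquad(\sigma<x\le2).$$
Each term of the sum has bounded integral over $[\sigma,2]$. So the integrals in (3) are $O(\log T)$, and (3) holds with $A=1$.

Let $N=H^{1-\varepsilon}$, $y=(1-\varepsilon)\log N$ and $P=\prod_{p\le y}p$. By the prime number theorem, $P\le N$ for large $T$. Let $r$ be multiplicative and supported on the divisors of $P$, with
$$|r(p)|=1,\qquad e^{-i\theta}a(p)=|a(p)|\,r(p)\qquad(p\le y).$$
The coefficients $f(k)=e^{-i\theta}b(k)$ are supported on prime powers. So for $n\mid P$,
$$\overline{r(n)}\sum_{k\mid n}\frac{f(k)}{k^\sigma}\,r(n/k)=\sum_{p\mid n}\frac{|a(p)|}{p^\sigma}.$$
Each $p\le y$ divides exactly half of the divisors of $P$. Hence, by partial summation,
$$Q=\frac12\sum_{p\le y}\frac{|a(p)|}{p^\sigma}\sim\frac{\kappa}{2(1-\sigma)}\,\frac{y^{1-\sigma}}{\log y}.$$
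Since $y\sim(1-\varepsilon)^2\eta\log T$, the theorem follows from the lemma on letting $\varepsilon\to0$. ∎

## References

[AP] C. Aistleitner and Ł. Pańkowski, *Large values of L-functions from the Selberg class*, J. Math. Anal. Appl. 446 (2017), 345–364; arXiv:1507.06066.

[BR] R. Balasubramanian and K. Ramachandra, *On the frequency of Titchmarsh's phenomenon for ζ(s), III*, Proc. Indian Acad. Sci. 86 (1977), 341–351.

[BS] A. Bondarenko and K. Seip, *Large greatest common divisor sums and extreme values of the Riemann zeta function*, Duke Math. J. 166 (2017), 1685–1701.

[DZ] Z. Dong and S. Zhao, *Large values of Dirichlet L-functions and their derivatives*, arXiv:2612.07569.

[H] T. Hilberdink, *An arithmetical mapping and applications to Ω-results for the Riemann zeta function*, Acta Arith. 139 (2009), 341–367.

[J] M. Jaskari, *Applying the resonance method to* $\operatorname{Re}(e^{-i\theta}\log\zeta(\sigma+it))$, arXiv:2307.02344.

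[M] H. L. Montgomery, *Extreme values of the Riemann zeta function*, Comment. Math. Helv. 52 (1977), 511–518.

[MPV] K. Mahatab, Ł. Pańkowski and A. Vatwani, *Joint extreme values of L-functions*, arXiv:2001.09274.

[So] K. Soundararajan, *Extreme values of zeta and L-functions*, Math. Ann. 342 (2008), 467–486.

[Sr] A. Sourmelidis, *Joint extreme values of L-functions on and off the critical line*, arXiv:2605.03665.

[St] J. Steuding, *Value-Distribution of L-Functions*, Lecture Notes in Math. 1877, Springer, 2007.

[T] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford University Press, 1986.

[V] S. M. Voronin, *On lower estimates in the theory of the Riemann zeta-function*, Math. USSR-Izv. 33 (1989), 209–220.
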